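\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}
}

\def\ra{\rightarrow}
\def\lg{{\langle}}
\def\rg{{\rangle}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Qb{\overline{\mathbb Q}}
\def\H{{\rm H}}
\def\Pic{{\rm Pic}}
\def\Aut{{\rm Aut}}

\title{Branched covers and density of\\ rational points on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $K\subset\C$ be a number field. Rational points on a variety $X$ over $K$
are called potentially dense if $X(K')$ is Zariski dense for some number field
$K'\supset K$. The purpose of this paper is to give a short proof of the theorem
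of Bogomolov and Tschinkel (cf.\ \cite{BT}, Theorem 1.1):

\begin{thm}\label{thm:main}
If $X$ is a K3 surface over $K$ such that $X_{\C}$ admits an elliptic fibration
or $\Aut(X_{\C})$ is infinite, then $X$ has potentially dense rational points.
\end{thm}

Here an elliptic fibration is a morphism $\pi:X\ra\P^1$ whose general fiber is a
smooth connected curve of genus one. It need not have a section. The difficult
point is to find a rational curve in $X$ from which points can be propagated
along the fibers. We obtain it from the following statement:

\begin{thm}\label{thm:section}
Let $\pi:X\ra\P^1$ be an elliptic fibration on a complex projective K3 surface
and $L$ a line bundle of degree $d\ge 2$ on the fibers. There exist a covering
$C\ra\P^1$ of degree $d$, with $C\simeq\P^1$, and a section $s$ of
$X\times_{\P^1}C\ra C$ such that $d\cdot s-L$ has infinite order in the Picard
group of the generic fiber.
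\end{thm}

The idea is to look for the covering first. It has $2d-2$ branch points, which
we can move freely. The surface $X\times_{\P^1}C$ has $2d-2$ independent
holomorphic 2-forms besides the one coming from $X$. To make a topological lift
of $L$ algebraic we therefore have to solve $2d-2$ equations in $2d-2$ unknowns.
The Jacobian matrix of this system at a $(1,1)$-class turns out to be diagonal,
and for a general such class it is invertible because $\pi$ has at least three
singular fibers. The implicit function theorem gives a solution, and the
Lefschetz theorem on $(1,1)$-classes gives the section. The class $d\cdot s-L$
is non-torsion because otherwise the equations would hold identically.

This is carried out in Section 3, after we recall standard facts in Section 2.
In Section 4 we deduce Theorem \ref{thm:main}. For surfaces without an elliptic
fibration we use a known argument with heights, which we give in full.

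\begin{rem}
The proof in \cite{BT} has three main steps: the Bogomolov--Mumford theorem on
the existence of rational curves, proved by deformation in the moduli space of
K3 surfaces; passage to Tate--Shafarevich twists of $X$; and monodromy estimates
for the genus of torsion multisections. Picard rank 20 is treated separately,
and isotrivial fibrations require a further argument (cf.\ \cite{Ha}, Section 9,
and also \cite{Ta}, \cite{LN}). Recently Gong \cite{Go}, working with
hyperk\"ahler varieties, has replaced the rational curves by a second fibration.
It is found on a suitable twist, through an analysis of the Picard lattice and
the nef cone of that twist.

Our proof uses no twists, no moduli of K3 surfaces and no prior existence theorem
for rational or elliptic multisections. It needs neither monodromy, nor Kodaira's
list of singular fibers, nor bounds for torsion over number fields. One argument
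covers all elliptic fibrations, with or without a section, isotrivial or not, in
every Picard rank.
\end{rem}

\section{K3 surfaces}

Throughout this section $X$ is a complex projective K3 surface and $\omega$ is a
nowhere vanishing holomorphic 2-form on it.

\subsection{Generalities}

We write $\lg\,,\rg$ for the intersection form on a surface, and use the same
letter for a divisor, line bundle or closed form and for its cohomology class.
We need the following textbook facts (cf.\ \cite{Hu}).

\begin{itemize}
\item[(a)] The Euler number of $X$ is 24 and the lattice $\H^2(X,\Z)$ is
unimodular. The group $\Pic(X)$ is a primitive sublattice of signature
$(1,\rho-1)$, with $\rho\le 20$. An irreducible curve of negative square is
isomorphic to $\P^1$.
\item[(b)] If $\Pic(X)$ contains a non-zero class of square zero, then $X$ admits
an elliptic fibration. The class of a fiber of an elliptic fibration is primitive.
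\item[(c)] The action of $\Aut(X)$ on $\Pic(X)$ has finite kernel.
\item[(d)] If $X$ is defined over $\Qb$, then so are all its line bundles,
elliptic fibrations, automorphisms and rational curves.
\end{itemize}

The first three assertions of (d) follow from
$\H^1(X,{\cal O}_X)=\H^0(X,T_X)=0$. For the last one, a parametrization of a
rational curve lies on an irreducible component $W$ of the $\Qb$-scheme of
morphisms $\P^1\ra X$. Since $X$ is not uniruled, the evaluation map
$W\times\P^1\ra X$ is not dominant, so the closure of its image is the given curve.

\subsection{Singular fibers}

\begin{lm}\label{lm:three}
An elliptic fibration on $X$ has at least three singular fibers.
\end{lm}

{\em Proof.}
Let the singular fibers have $m_1,\dots,m_k$ irreducible components. By Zariski's
lemma, an ample class, the class of a fiber, and all components but one of each
singular fiber are linearly independent. Hence $\sum(m_i-1)\le\rho-2\le 18$.
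Smooth fibers have Euler number zero, and a connected curve with $m$ components
has Euler number at most $m+1$. Therefore $24\le\sum(m_i+1)\le 18+2k$.

\begin{rem}
This count is well known; it also appears in \cite{BT}, Section 3.4.
\end{rem}

\section{Elliptic fibrations}

This section contains the proof of Theorem \ref{thm:section}. The ground field is
$\C$, and $X,\pi,L,d$ are as in the theorem. We denote by $F$ the class of a
fiber and put $r=2d-2$.

\subsection{Base change}

Let $t$ be an affine coordinate on the base and $\Delta\subset\C$ a closed disc
over which $\pi$ is smooth. Let $C$ be a second copy of $\P^1$, with coordinate
$z$. A general map $f:C\ra\P^1$ of degree $d$ has $r$ simple critical points
$p_1,\dots,p_r\neq\infty$, with distinct critical values $a_1,\dots,a_r$.
Composing $f$ with a M\"obius transformation, we place all $a_i$ in the interior
of $\Delta$. By Riemann's existence theorem, $f$ belongs to a holomorphic family
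of maps $f_b:C\ra\P^1$, where $b=(b_1,\dots,b_r)$ runs through a small polydisc
$B\subset\Delta^r$ centered at $a=(a_1,\dots,a_r)$, and $f_b$ has simple critical
points $p_i(b)\neq\infty$ with critical values $b_i$. Put
$$
Y_b=\{(x,z)\in X\times C\ :\ \pi(x)=f_b(z)\},
$$
with projections $q_b:Y_b\ra X$ and $\varphi_b:Y_b\ra C$. We omit the index when
$b=a$.

Since $\pi$ and $f_b$ have no common critical value, the $Y_b$ form a smooth
family of connected projective surfaces. As $B$ is contractible, we can identify
all the groups $\H^2(Y_b,\Z)$, taken modulo torsion, with $\H^2(Y,\Z)$. The maps
$q^*$ and $q_*$ on cohomology and the class $E$ of a fiber of $\varphi_b$ are then
independent of $b$. We have $q_*q^*=d$ and $q^*F=d\cdot E$.

Let $X^{\circ}=X\setminus\pi^{-1}(\Delta)$. The set $\P^1\setminus\Delta$ is
simply connected and contains no critical value of any $f_b$. Hence the part of
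the family lying over $X^{\circ}$ is the product of $B$ with $d$ disjoint copies
of $X^{\circ}$. We call these copies the {\em sheets}.

\begin{lm}\label{lm:lift}
There is a class $\lambda\in\H^2(Y,\Z)$ with $q_*\lambda=L$. Every such class
satisfies $\lg\lambda,E\rg=1$.
\end{lm}

{\em Proof.}
By (a) and (b), there is a $\sigma\in\H^2(X,\Z)$ with $\lg\sigma,F\rg=1$. The
class $L-d\cdot\sigma$ has degree zero on a fiber, and $\pi^{-1}(\Delta)$ is
homotopy equivalent to a fiber. The exact sequence
$$
\H_2(X^{\circ},\Z)=\H^2_c(X^{\circ},\Z)\ra\H^2(X,\Z)\ra
\H^2(\pi^{-1}(\Delta),\Z)=\Z
$$
shows that $L-d\cdot\sigma$ is represented by a 2-cycle in $X^{\circ}$. Let
$\gamma$ be the copy of this cycle in one of the sheets, and take
$\lambda=\gamma+q^*\sigma$. The second claim follows from
$\lg\lambda,d\cdot E\rg=\lg q_*\lambda,F\rg=d$.

\subsection{Deformation theory}

Let $E_i\subset Y_b$ be the fiber over $p_i(b)$; it is smooth. Near $p_i(b)$ we
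can write $f_b=b_i+u^2$, where $u$ is a local coordinate on $C$ depending
holomorphically on $b$. If $(t,w)$ are local coordinates on $X$, then $(u,w,b)$
are local coordinates on the total space of the family near a point of $E_i$, and
\begin{equation}\label{eqn:local}
q_b(u,w)=(b_i+u^2,\,w).
\end{equation}
Away from the $E_i$ the map $q_b$ is \'etale. So the divisor of $q_b^*\omega$ is
$E_1+\dots+E_r$. In particular, the canonical bundle of $Y$ is
${\cal K}_Y=\varphi^*{\cal O}_C(p_1+\dots+p_r)$. The space $\H^{2,0}(Y_b)$ has a
basis consisting of $q_b^*\omega$ and the forms
$$
\eta_j(b)=\left(\frac{1}{z-p_j(b)}+c_j(b)\right)q_b^*\omega,
\qquad j=1,\dots,r.
$$
We fix the constants $c_j(b)$ by the condition $q_*\eta_j(b)=0$. They exist, are
unique and depend holomorphically on $b$, because $q_*$ maps $\H^{2,0}(Y_b)$ to
$\C\omega$ and $q_*q^*\omega\neq 0$. Note that $\eta_j$, as a section of
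${\cal K}_Y$, vanishes on $E_i$ for $i\neq j$ and has no zero on $E_j$.

We use Griffiths' formula for the derivative of periods (cf.\ \cite{Vo1}, vol.~I,
Chapter 10). The class of a holomorphic family of holomorphic 2-forms $\eta(b)$
is a holomorphic function of $b$. Its derivative at $a$, in a direction with
Kodaira--Spencer class $\kappa\in\H^1(Y,T_Y)$, has $(1,1)$-component
$$
\pm\,\kappa\otimes\eta\in\H^1(Y,T_Y\otimes{\cal K}_Y)=\H^1(Y,\Omega^1_Y).
$$

\begin{prop}\label{prop:diagonal}
Let $\theta_{ij}$ be the $(1,1)$-component of $\partial\eta_j/\partial b_i$ at
$b=a$. Then $\theta_{ij}=0$ for $i\neq j$, and $\theta_{ii}\neq 0$.
\end{prop}

{\em Proof.}
Define the sheaf ${\cal N}$ by the exact sequence
\begin{equation}\label{eqn:normal}
0\ra T_Y\ra q^*T_X\ra{\cal N}\ra 0.
\end{equation}
By (\ref{eqn:local}), the image of $T_Y$ near $E_i$ is generated by
$u\,\partial_t$ and $\partial_w$. Thus ${\rm d}\pi$ identifies ${\cal N}$ with
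the restriction of $\varphi^*f^*T_{\P^1}$ to $E_1\cup\dots\cup E_r$. Let $n_i$ be
the section of ${\cal N}$ equal to $\partial_t$ on $E_i$ and to zero on the other
$E_k$.

The Kodaira--Spencer class of $\partial/\partial b_i$ is represented by the
differences of local lifts of this vector to the total space of the family.
Projecting the lifts to $X$ we get local sections of $q^*T_X$ with the same
differences. By (\ref{eqn:local}), their image in ${\cal N}$ is $n_i$. So the
Kodaira--Spencer class is the coboundary of $n_i$, and
$$
\theta_{ij}=\pm\,\delta(n_i\otimes\eta_j),
$$
where $\delta$ is the coboundary map of (\ref{eqn:normal}) tensored with
${\cal K}_Y$. For $i\neq j$ we have $n_i\otimes\eta_j=0$, which proves the first
claim.

Suppose that $\theta_{ii}=0$. Then $n_i\otimes\eta_i$ lifts to a global section
$v$ of $q^*T_X\otimes{\cal K}_Y$. Since $\varphi_*{\cal O}_Y={\cal O}_C$, the
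section ${\rm d}\pi(v)$ is the pullback of a section $\psi$ of the line bundle
$$
f^*T_{\P^1}\otimes{\cal O}_C(p_1+\dots+p_r),
$$
whose degree is $2d+r$. By the choice of $v$, we have $\psi(p_i)\neq 0$ and
$\psi(p_k)=0$ for $k\neq i$. Moreover, $\psi(z)=0$ whenever the fiber of $\pi$
over $f(z)$ is singular, since such a fiber contains a point where
${\rm d}\pi=0$. By Lemma \ref{lm:three}, this gives at least $3d$ further zeros.
Hence $(r-1)+3d\le 2d+r$, contradicting $d\ge 2$.

\begin{rem}
The description of the Kodaira--Spencer class as a coboundary goes back to
Horikawa \cite{Ho}. Derivatives of periods of rank one, attached to the
ramification points of the classifying map of a Jacobian elliptic surface, appear
in the work of Shepherd-Barron \cite{SB}.
\end{rem}

\subsection{Sections}

To a class $\lambda\in\H^2(Y,\R)$ we attach the holomorphic map
$$
P_{\lambda}:B\ra\C^r,\qquad
P_{\lambda}(b)=\big(\lg\lambda,\eta_1(b)\rg,\dots,\lg\lambda,\eta_r(b)\rg\big).
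$$
It depends linearly on $\lambda$.

\begin{lm}\label{lm:trivial}
If $\lambda$ is pulled back from $X$, or is the class of a component of a fiber
of some $\varphi_b$, then $P_{\lambda}$ vanishes identically.
\end{lm}

{\em Proof.}
The first case follows from $q_*\eta_j(b)=0$. In the second case, either
$\lambda=E$ or the fiber is singular and lies in one of the sheets. Either way
$\lambda$ is the class of an algebraic curve on every surface of the family, so
it is orthogonal to all the holomorphic 2-forms.

\

{\em Proof of Theorem \ref{thm:section}.}
The intersection form is non-degenerate on $\H^{1,1}(Y)$, and this space is
spanned by real classes. By Proposition \ref{prop:diagonal}, a general real
$(1,1)$-class $\mu$ satisfies $\lg\mu,\theta_{ii}\rg\neq 0$ for all $i$. Then
$P_{\mu}(a)=0$, and the Jacobian matrix $(\lg\mu,\theta_{ij}\rg)$ of $P_{\mu}$ at
$a$ is invertible. Subtracting $\frac{1}{d}q^*q_*\mu$ from $\mu$ does not change
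$P_{\mu}$, so we may assume that $q_*\mu=0$. By the implicit function theorem,
every $\lambda\in\H^2(Y,\R)$ close to $\mu$ has the following property:
\begin{equation}\label{eqn:zero}
P_{\lambda}\ \mbox{has a zero in $B$ and does not vanish identically.}
\end{equation}

By Lemma \ref{lm:lift}, the integral classes $\lambda$ with $q_*\lambda=L$ form a
translate of a lattice of full rank in the real vector space ${\rm Ker}(q_*)$.
Hence we can choose such classes $\lambda_n$ with $\lambda_n-n\mu$ bounded, so
that $\lambda_n/n\ra\mu$. Property (\ref{eqn:zero}) is invariant under scaling.
It therefore holds for $\lambda=\lambda_n$ with $n$ large. Fix this $\lambda$ and
a zero $b$ of $P_{\lambda}$.

The class $\lambda$ is orthogonal to all $\eta_j(b)$, and
$\lg\lambda,q^*\omega\rg=\lg L,\omega\rg=0$. So it is an integral class of type
$(1,1)$ on $Y_b$. By the Lefschetz theorem it is the class of a line bundle $A$,
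which has degree 1 on the fibers by Lemma \ref{lm:lift}. By Riemann--Roch, the
restriction of $A$ to the generic fiber is the class of a rational point, that
is, of a section $s$ of $\varphi_b$.

If $d\cdot s-L$ were torsion on the generic fiber, a positive multiple of
$d\cdot\lambda-q^*L$ would be a linear combination of components of fibers. By
Lemma \ref{lm:trivial}, $P_{\lambda}$ would vanish identically, contrary to
(\ref{eqn:zero}). The theorem is proved.

\begin{rem}
Producing Hodge classes by the implicit function theorem is Green's method for
the density of Noether--Lefschetz loci (cf.\ \cite{CHM} and \cite{Vo1}, vol.~II,
Chapter 5). Its use for integral classes with prescribed direct image is due to
Voisin \cite{Vo2}. Benoist \cite{Be} applied it to ramified covers of a surface
in order to split Brauer classes. These two papers are the closest to ours in
method. See also \cite{Pa} for jumps of the Mordell--Weil rank in the moduli of
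Jacobian elliptic surfaces. Our contribution is to apply the method to the
rational base changes of a fixed elliptic K3 surface, where its hypothesis
reduces to Lemma \ref{lm:three}.
\end{rem}

\begin{rem}
We also recover Theorem 1.8 of \cite{BT}, without the assumption $\rho\le 19$:
there are infinitely many rational multisections which meet a very general fiber
in two points with non-torsion difference. Indeed, for $m\ge 0$ let $s_m$ be the
section defined by the class $\lambda+m(d\cdot\lambda-q^*L)$, whose direct image
is again $L$. These sections are distinct and $q_b$ is finite, so the maps
$x_m=q_b\circ s_m$ have infinitely many images. For general $z$, the sum of the
$d$ differences $x_m(z)-x_m(z')$ with $f_b(z')=f_b(z)$ is the value at $z$ of
$(1+md)(d\cdot s-L)$. This value is non-torsion for all but countably many $z$,
and then so is one of the differences.
\end{rem}

\section{Density of rational points}

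We return to a K3 surface $X$ over a number field $K$, which we enlarge whenever
convenient. Theorem \ref{thm:main} is the combination of Propositions
\ref{prop:elliptic} and \ref{prop:auto}.

\subsection{Multisections}

\begin{prop}\label{prop:elliptic}
If $X_{\C}$ admits an elliptic fibration $\pi$, then $X$ has potentially dense
rational points.
\end{prop}

{\em Proof.}
Apply Theorem \ref{thm:section} with $L$ equal to twice an ample class. The image
of $s$ in $X_{\C}$ is a rational curve $M$ dominating the base. By (d), we may
assume that $\pi$, $L$ and $M$ are defined over $K$ and that the normalization of
$M$ is $\P^1_K$.

Let $k=K(M)$ and let ${\cal E}=X\times_{\P^1}{\rm Spec}\,k$. This is a curve of
genus one over $k$, and the inclusion $M\subset X$ gives a point
$e\in{\cal E}(k)$. After the field extension $k\subset\C(C)$, the degree zero
class $\tau=d\cdot e-L$ becomes $d\cdot s-L$. Hence $\tau$ has infinite order. By
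Riemann--Roch, the classes $e+n\tau$ are represented by pairwise distinct points
$e_n\in{\cal E}(k)$.

Each $e_n$ defines a morphism $\P^1_K\ra X$ over $K$, whose image lies in the
Zariski closure $Z$ of $X(K)$. The preimage of $Z$ in ${\cal E}$ is therefore an
infinite closed subset, so it is all of ${\cal E}$. Since ${\cal E}\ra X$ is
dominant, $Z=X$.

\begin{rem}
This way of propagating points from a multisection is the one used in \cite{HT}
and \cite{BT99}.
\end{rem}

\subsection{Automorphisms}

Here $\Pic(X)$ and $\Aut(X)$ are taken over $\Qb$ or, equivalently by (d), over
$\C$.

\begin{lm}\label{lm:eigen}
Assume that $\Aut(X)$ is infinite and that $X_{\C}$ has no elliptic fibration.
Then there exist $g\in\Aut(X)$, a real number $\alpha>1$ and a non-zero class
$D\in\Pic(X)\otimes\R$ with $g^*D=\alpha D$ and $\lg D,D\rg=0$.
\end{lm}

{\em Proof.}
By (c), the image of $\Aut(X)$ in ${\rm GL}_{\rho}(\Z)$ is infinite. The matrices
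congruent to 1 modulo 3 form a torsion free subgroup of finite index (Minkowski),
so some $g^*$ has infinite order.

Suppose that all its eigenvalues have absolute value at most 1. By Kronecker's
theorem they are roots of unity, so some power $U\neq 1$ of $g^*$ is unipotent.
Then $\Pic(X)$ contains a non-zero class $x=Uy-y$ with $Ux=x$, and
$\lg x,x\rg=\lg Uy,Ux\rg-\lg y,x\rg=0$. This is excluded by (b).

Thus $g^*$ has a complex eigenvector $D$ whose eigenvalue satisfies $|\alpha|>1$.
As $g^*$ is an isometry, $\lg D,D\rg=\lg D,\overline{D}\rg=0$. The real and
imaginary parts of $D$ span a totally isotropic subspace, which is a line by (a).
So we can take $D$ real, and then $\alpha$ is real. It remains to replace $g$ by
$g^2$.

\

We recall the basic properties of Weil heights (cf.\ \cite{HS}, Section B.3). On
a smooth projective variety $V$ over $\Qb$, a class $D\in\Pic(V)\otimes\R$
defines a function $h_D:V(\Qb)\ra\R$, up to bounded functions. This construction
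is linear in $D$ and commutes with pullback by morphisms. If $V$ is a curve and
$\deg D\neq 0$, then $h_D$ is unbounded. If $V=\P^1$ and $\deg D=0$, then $D=0$
and $h_D$ is bounded.

\begin{prop}\label{prop:auto}
Under the assumptions of Lemma \ref{lm:eigen}, some point of $X(\Qb)$ has a
Zariski dense orbit under $g$. In particular, $X$ has potentially dense rational
points.
\end{prop}

{\em Proof.}
Put $h=h_D$. Since $g^*D=\alpha D$, there is a constant $c\ge 0$ such that
$|h(gx)-\alpha h(x)|\le(\alpha-1)c$ for all $x\in X(\Qb)$. Hence
$$
|h(gx)|-c\ \ge\ \alpha\,(|h(x)|-c).
$$
Very ample classes span $\Pic(X)$, so $D$ has non-zero degree on some smooth
curve, and $h$ is unbounded. Choose $x$ with $|h(x)|>c$. Then
$|h(g^nx)|\ra\infty$ as $n\ra+\infty$, and in particular the points $g^nx$ are
distinct.

Suppose that the closure of $\{g^nx\}_{n\in\Z}$ is not $X$. Then it is a finite
union of points and irreducible curves, permuted by $g$. One of these curves, say
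$\Gamma$, contains $g^nx$ for infinitely many $n>0$, and $g^m\Gamma=\Gamma$ for
some $m>0$. From $\lg D,\Gamma\rg=\alpha^m\lg D,\Gamma\rg$ we get
$\lg D,\Gamma\rg=0$. The classes $\Gamma$ and $D$ are not proportional, since
they have different eigenvalues under $g^m$. As $D$ is isotropic, the signature
in (a) forces $\lg\Gamma,\Gamma\rg<0$, and so $\Gamma\simeq\P^1$. But then $h$ is
bounded on $\Gamma$, a contradiction.

Finally, the orbit consists of $K'$-rational points for any number field
$K'\supset K$ over which $g$ and $x$ are defined.

\begin{rem}
Proposition \ref{prop:auto} is not new. Heights attached to eigenvectors of an
automorphism were introduced by Silverman \cite{Si}, and the existence of dense
orbits follows from the work of Kawaguchi \cite{Ka} on surface automorphisms of
positive entropy. The proof above is a reduced form of their argument. The proof
in \cite{BT} moves a rational curve instead of a point, and so depends on the
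Bogomolov--Mumford theorem.
\end{rem}

\end{document}
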